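\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\Gamma}
\newcommand{\back}{\backslash}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Geodesic cycles and the Radon transform]{Periods over closed geodesic cycles and the Radon transform on arithmetic hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
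\maketitle

\section{Introduction}

In this paper we decide for which $k$ a function on a closed congruence hyperbolic manifold is always determined by its integrals over the closed totally geodesic submanifolds of dimension $k$. For $k=1$ it is, by the work of Guillemin and Kazhdan \cite{GK} and of Croke and Sharafutdinov \cite{CS}. We show that this remains true for $k=2$ in ambient dimension at least five, and in no other case.

Let $F$ be a totally real field and let $V$ be an anisotropic quadratic space over $F$ of dimension $n+1$. We assume that $V$ has signature $(n,1)$ at a real place $v_0$ and is positive definite at the other real places. We write $V_0$ for the completion at $v_0$ and $D$ for the hyperbolic space of negative lines in $V_0$. Put $G=O(V)$. By a \emph{congruence manifold} we mean a quotient $M=\G\back D$, where $\G=G(F)\cap K_f$ is torsion free and $K_f\subset G(\A_f)$ is compact and open. These are closed arithmetic hyperbolic manifolds of the simplest type.

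A subspace $W\subset V_0$ of signature $(k,1)$ defines a $k$-plane $D_W\subset D$. We call $D_W$ \emph{closed} if its stabilizer $\G_W$ acts cocompactly on it, and \emph{rational} if $W$ is defined over $F$. Rational planes are closed, and they are dense among all $k$-planes. The \emph{Radon transform} of $f\in C^\infty(M)$ is the collection of periods
\[
R_kf(W)=\int_{\G_W\back D_W}f(z)\,dz
\]
over all closed $k$-planes. We prove

\begin{theorem}\label{main}
Let $1\le k<n$. The transform $R_k$ is injective on $C^\infty(M)$ for every congruence manifold $M$ of dimension $n$ if and only if
\[
k=1,\qquad\text{or}\qquad k=2\ \text{ and }\ n\ge5.
\]
\end{theorem}

Given the known case $k=1$, this follows from two more precise statements.

\begin{theorem}\label{inj}
Let $M$ be a congruence manifold of dimension $n\ge5$. A smooth function on $M$ with period zero on every rational $2$-plane is zero.
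\end{theorem}

\begin{theorem}\label{noninj}
\begin{itemize}
\item[(i)] Every congruence manifold of dimension $n\ge4$ has a congruence cover on which $R_3,\dots,R_{n-1}$ have an infinite dimensional common kernel.
\item[(ii)] There are congruence manifolds of dimensions $3$ and $4$ on which $R_2$ has an infinite dimensional kernel.
\end{itemize}
\end{theorem}

In geometric terms, for $n\ge5$ a metric in the conformal class of the hyperbolic metric $g$ is determined by the areas which it assigns to the closed $g$-geodesic surfaces. For $k\ge3$ and real $f\in\ker R_k$ with $f>-1$, the metric $(1+f)^{2/k}g$ gives every closed $g$-geodesic $k$-manifold its hyperbolic volume.

The functions in Theorem~\ref{noninj}(i) are explicit.

\begin{example}\label{ex}
Identify $D$ with one sheet of the hyperboloid $(z,z)=-1$. Let $x_0\in V$ be positive at $v_0$, and let $C\subset V(\A_f)$ be a compact open set which contains $x_0$ but not $-x_0$. Put
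\[
X=\{x\in V\cap C:\ (x,x)=(x_0,x_0)\}.
\]
For an \emph{odd} function $\alpha\in C_c^\infty(\R)$ we set
\[
f_\alpha(z)=\sum_{x\in X}\alpha\bigl((x,z)\bigr).
\]
Thus $f_\alpha$ is a sum of odd functions of the signed distances to a family of hyperplanes. It has period zero on every closed plane of dimension at least three.
\end{example}

Periods over geodesic cycles are Fourier coefficients of theta lifts to symplectic groups. For closed differential forms this is the subject of \cite{KM} and \cite{FM}, and for eigenfunctions the same principle underlies the work of Rudnick and Sarnak \cite{RS}. When $2k>n$ the relevant symplectic group is too small to account for all eigenfunctions. We therefore regard the existence of a kernel in that range, which includes $(n,k)=(3,2)$, as essentially known. The same comparison suggests injectivity for $2k<n$, and Theorem~\ref{main} shows that this guess is correct only for $k\le2$. We know of no earlier injectivity theorem for these transforms with $k\ge2$. The injectivity problem for integrals over closed surfaces was recently raised by Alvarez, Lefeuvre, Lowe and Smith \cite{ALLS} for a different family, namely surfaces of constant curvature in negatively curved $3$-manifolds.

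Arithmeticity is necessary for $k\ge2$: a nonarithmetic manifold has only finitely many maximal geodesic submanifolds of dimension at least two \cite{BFMS}. We do not treat injectivity for noncongruence covers or for arithmetic manifolds of the other types.

The proof of Theorem~\ref{inj} has two parts. We first show that if the periods of the eigenfunctions in an automorphic representation of $O(6)$ vanish, then so does its entire theta lift to $Sp_6$. This is not formal, since the Fourier coefficients of the lift also involve normal derivatives and indefinite matrices. We then show that some twist of the representation has a nonzero lift. The strategy of combining Arthur's classification with analytic criteria for theta lifts is that of Bergeron, Millson and M\oe glin \cite{BMM}. Thus Theorem~\ref{inj} relies on \cite{Arthur}, whose remaining inputs are the subject of \cite{AGIKMS} and of the preprint \cite{HD}. Theorem~\ref{noninj} does not.

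Section~\ref{cycles} describes the closed planes, and Section~\ref{kernel} proves Theorem~\ref{noninj}. In Section~\ref{schwartz} we introduce the Schwartz functions that isolate periods and state their fundamental property, which we prove in Section~\ref{proof}. Section~\ref{global} contains the proof of Theorem~\ref{inj}. Two facts about the Fock model are collected in an appendix.

\section{Closed geodesic cycles}\label{cycles}

\subsection{Arithmetic quotients}

Whether a plane is closed, and whether a period vanishes, is unaffected by passing to a subgroup of finite index. We will therefore shrink $K_f$ freely.

We write $\sn$ for the spinor norm, normalized so that the reflection in $x$ has spinor norm $(x,x)$. An element of $O(V_0)$ preserves the two sheets of the hyperboloid if and only if its spinor norm is positive. Since $\G$ is finitely generated, $\sn(\G)$ is a finite subgroup of $F^\times/F^{\times2}$, and each of its nontrivial elements is a nonsquare at some finite place. Hence for small $K_f$ the group $\G$ lies in $SO(V)$ and preserves the sheets, as in \cite{MRag}.

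\subsection{The rational structure of a closed plane}

A closed plane need not be rational, but it always arises by restriction of scalars; compare \cite{BBKS}.

\begin{lemma}\label{structure}
Let $D_W$ be a closed $k$-plane with $k\ge2$. There are a totally real extension $F'/F$, a place $v'$ above $v_0$, a quadratic space $(W',(\,,\,)')$ over $F'$ of dimension $k+1$, and an orthogonal decomposition over $F$
\[
V=W'\oplus U,\qquad (\,,\,)|_{W'}=\operatorname{tr}_{F'/F}(\,,\,)',
\]
such that $W$ is the completion of $W'$ at $v'$. The space $W'$ is anisotropic, and it is positive definite at the other real places.
\end{lemma}

\begin{proof}
Let $\mathfrak h$ be the Lie algebra of the Zariski closure of $\G_W$. It is defined over $F$, and $\mathfrak h_\R\subset\so(W)\oplus\so(W^\perp)$ surjects onto $\so(W)$ by the Borel density theorem. The algebra $\so(W)$ is simple and noncompact, while $\so(W^\perp)$ is compact. So $\so(W)$ is an ideal of $\mathfrak h_\R$, with a compact complement.

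It follows that the conjugates of $\so(W_\C)$ under $\operatorname{Aut}(\C/F)$ are semisimple ideals of $\mathfrak h_\C$. Every simple ideal $\mathfrak s$ of $\so(W_\C)$ satisfies $\mathfrak sV_\C=W_\C$. Hence $W_\C$ has finitely many conjugates, and the Lie algebras of two distinct conjugates commute. By Schur's lemma, distinct conjugates are orthogonal.

Their sum descends to a subspace $W'\subset V$. The algebra spanned by the orthogonal projections onto them descends to a field $F'$ of self-adjoint operators on $W'$. The form on $W'$ is therefore the trace of an $F'$-bilinear form. A complex place of $F'$ would contribute signature $(k+1,k+1)$ to a completion of $V$, so there is none. The remaining assertions follow from our hypotheses on $V$.
\end{proof}

\section{Functions with vanishing periods}\label{kernel}

\subsection{Cycles of dimension at least three}

\begin{proof}[Proof of Theorem~\ref{noninj}(i)]
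We use the notation of Example~\ref{ex} and take $K_f$ so small that it preserves $C$ and that $\G$ preserves the sheets. The set $X$ is discrete in $V_0$, so $f_\alpha$ is a locally finite sum, and it is $\G$-invariant. Choose a point of the hyperplane $x_0^\perp$ which lies on no $x^\perp$ with $x\in X\setminus\{x_0\}$. If $\alpha$ has small support, then $f_\alpha(z)=\alpha((x_0,z))$ near this point. So the $f_\alpha$ span an infinite dimensional space.

Let $D_W$ be a closed $k$-plane with $k\ge3$, and apply Lemma~\ref{structure}. Put $H=Spin(W')$, and write $\A'_f$ for the finite adeles of $F'$. Choose a compact open subgroup $J\subset H(\A'_f)$ which maps into $K_f$ and for which $\Lambda=H(F')\cap J$ is torsion free. We must show that $f_\alpha$ has integral zero over $\Lambda\back D_W$.

Write $x\in X$ as $y+u$ with $y\in W'$ and $u\in U$, and group the terms according to $u$ and $s=(y,y)'$. Let $\Omega$ be the quadric $(y,y)'=s$, and let
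\[
C'=\{y\in\Omega(\A'_f):\ y+u\in C\},\qquad Y=\Omega(F')\cap C'.
\]
The set $C'$ is compact, open and $J$-stable. The pair $(u,s)$ contributes
\begin{equation}\label{contribution}
\sum_{y\in\Lambda\back Y}\ \int_{\Lambda_y\back D_W}\alpha\bigl((y,z)\bigr)\,dz.
\end{equation}
If $s=0$, then $y=0$ and the integrand vanishes. If $s>0$ at $v'$, the reflection of $W$ in $y$ commutes with $\Lambda_y$ and changes the sign of the integrand, so each term vanishes.

Suppose that $s<0$ at $v'$. Then $\Lambda_y$ is finite, hence trivial. The integral in \eqref{contribution} depends only on the sheet of $\Omega(F'_{v'})$ containing $y$, and it takes opposite values on the two sheets. It remains to see that $Y$ has the same number of $\Lambda$-orbits on each sheet. This is an instance of the mass formula of Siegel and Weil, and we give the argument.

Fix $y\in\Omega(F')$. The space $y^\perp\subset W'$ is totally positive definite of dimension $k\ge3$. So the spinor norms of $SO(y^\perp)$ include every totally positive element of $F'$, and at a finite place they include every nonzero element \cite[91:6, 101:8]{OM}. Together with Witt's theorem this has two consequences. First, $\Omega(F')$ consists of the two $H(F')$-orbits of $y$ and $-y$, one on each sheet. Second, using Lang's theorem at almost all places, $\Omega(\A'_f)=H(\A'_f)/H_y(\A'_f)$.

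Choose Haar measures on $H(\A'_f)$ and $H_y(\A'_f)$. Let $\mu_y$ be the quotient measure on $\Omega(\A'_f)$, and put $m=\vol(H_y(\A'_f)/H_y(F'))$. By strong approximation, $H(\A'_f)=JH(F')$. Hence each $J$-orbit in $C'$ contains a point $y_1\in H(F')y$, and the $\Lambda$-orbits in $Jy_1\cap H(F')y$ correspond bijectively to
\[
J_{y_1}\back H_{y_1}(\A'_f)/H_{y_1}(F').
\]
All stabilizers in $\Lambda$ are trivial, so this set has $m/\vol(J_{y_1})=m\,\mu_y(Jy_1)/\vol(J)$ elements. The number of $\Lambda$-orbits in $Y$ on the sheet of $y$ is therefore
\[
m\,\mu_y(C')/\vol(J).
\]
Replacing $y$ by $-y$ changes neither $H_y$ nor $m$. The measure $\mu_{-y}$ is the image of $\mu_y$ under the involution $-1$. It is also a positive multiple of $\mu_y$, since both measures are invariant. Hence $\mu_{-y}=\mu_y$, and the two numbers agree.
\end{proof}

\subsection{Surfaces in dimensions three and four}

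Here the obstruction is a root number. Let $F=\Q(\sqrt5)$ and
\[
V=\bigl\langle1,1,1,1,-\tfrac{1+\sqrt5}{2}\bigr\rangle,\qquad G^\circ=SO(V).
\]
The Hamilton quaternions split at every finite place of $F$, so $G^\circ$ does too.

Let $\pi_v$ be an irreducible representation of $G^\circ(F_v)$, with $v$ finite. For $e=\pm1$ let $\pi_v^e$ be its extension to $G(F_v)$ on which $-1$ acts by $e$. The epsilon dichotomy theorem of Gan and Savin (\cite[Theorem~1.4]{GS}, with Howe duality supplied by \cite{GT}) states that
\begin{equation}\label{dichotomy}
\pi_v^e\text{ is a quotient of }\calS(V_v^2)\iff e=\epsilon(\tfrac12,\pi_v).
\end{equation}
Here $\epsilon$ is the standard epsilon factor of \cite{LR}. It equals $1$ if $\pi_v$ is spherical. It equals $\xi_1\xi_2(-1)$ if $\pi_v$ is a subquotient of the principal series of two ramified characters $\xi_1,\xi_2$.

Let $w$ be a place above $11$, and let $\mu_1,\mu_2$ be characters of $\mathbb F_{11}^\times$ of orders $10$ and $5$. They define a character $\mu$ of an Iwahori subgroup at $w$. Let $K^\circ\subset G^\circ(\A_f)$ be a compact open subgroup which is the product of this Iwahori subgroup and of hyperspecial subgroups at the other finite places. Put $\G^\circ=G^\circ(F)\cap K^\circ$.

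\begin{proposition}\label{four}
Let $f$ be a smooth function on $D$ with $f(\gamma z)=\mu(\gamma)^{-1}f(z)$ for all $\gamma\in\G^\circ$. Then $f$ has period zero on every closed $2$-plane.
\end{proposition}

\begin{proof}
Extend $f$ to a function $f(z,g)$ on $G^\circ(F)\back(D\times G^\circ(\A_f))$ which transforms under $K^\circ$ by $\mu$ and vanishes for $g\notin G^\circ(F)K^\circ$. Its expansion in eigenfunctions of the Laplacian converges uniformly. So it suffices to treat a $\mu$-eigenvector $f$ in an irreducible $G^\circ(\A_f)$-module $\pi=\otimes\pi_v$ of eigenfunctions. Then $\pi_v$ is spherical for $v\ne w$. By \cite{MP}, $\pi_w$ is a subquotient of a principal series whose characters restrict to $\mu_1,\mu_2$ on the units.

Let $\chi$ be a Hecke character with $\chi^2=1$, and put $\pi'=\pi\otimes(\chi_f\circ\sn)$. This twist multiplies both inducing characters by $\chi_v$. For $v\ne w$, either $\pi'_v$ is spherical, or both of its characters are unramified twists of the ramified character $\chi_v$. At $w$ both characters remain ramified. Hence
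\begin{equation}\label{signs}
\epsilon(\tfrac12,\pi'_v)=1\quad(v\ne w),\qquad \epsilon(\tfrac12,\pi'_w)=\mu_1\mu_2(-1)=-1.
\end{equation}

By Lemma~\ref{structure} a closed $2$-plane $D_W$ is rational, since $3[F':F]\le5$. Put $H=SO(W)$, choose $z_1\in D_W$, and define
\[
\ell(f')=\int_{H(F)\back H(\A)}f'(h_{v_0}z_1,h_f)\,\chi(\sn h)\,dh\qquad(f'\in\pi).
\]
This is an $H(\A_f)$-invariant form on $\pi'$. Let $\iota\in G^\circ(F)$ act by $1$ on $W$ and by $-1$ on $W^\perp$. It commutes with $H$, fixes $D_W$ pointwise, and has totally positive spinor norm. So $\ell$ is invariant under $\pi'(\iota)$.

On the other hand, $\iota_v$ acts as an involution on the space of $H(F_v)$-invariant forms on $\pi'_v$. An eigenvector with eigenvalue $e$ is an $O(W_v)$-invariant form on $(\pi'_v)^e$. Since $O(W_v)\back G(F_v)$ is a closed orbit in $V_v^2$, such a form exhibits the self-dual representation $(\pi'_v)^e$ as a quotient of $\calS(V_v^2)$. By \eqref{dichotomy}, $\iota_v$ therefore acts by the scalar $\epsilon(\frac12,\pi'_v)$. Any given vector is fixed by almost all $\iota_v$, so \eqref{signs} gives $\ell\circ\pi'(\iota)=-\ell$. Thus $\ell=0$ for every $\chi$.

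Let $J\subset H(\A_f)$ be a small compact open subgroup. By strong approximation for $Spin(W)$, the set $H(F)H(F_\infty)^0J$ is a normal subgroup of finite index in $H(\A)$, with abelian quotient. The characters of the quotient have the form $\chi\circ\sn$, because $H$ is the projective unit group of a quaternion algebra and $\sn$ is the reduced norm. Summing over these characters, we find that $f(h_{v_0}z_1,h_f)$ has integral zero over $H(F)\back H(F)H(F_\infty)^0J$. This integral is a positive multiple of the period of $f$ on $D_W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{noninj}(ii)]
The functions in Proposition~\ref{four} descend to a fixed congruence $4$-manifold. Since $\G^\circ$ acts faithfully on $D$, they can be prescribed to equal any bump function on a suitable small ball. This settles dimension four. For dimension three, restrict them to a rational $3$-plane which meets the ball.
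\end{proof}

\section{Special Schwartz functions}\label{schwartz}

From now on $n=5$. We fix $z_0\in D$, with stabilizer $K=O(5)\times O(1)$ in $O(V_0)$. We let $\Delta=\operatorname{div}\operatorname{grad}$ and write its eigenvalues as $\nu^2-4$.

\subsection{Integration over tubes}

Let $D_W$ be a $2$-plane and let $\rho$ be the distance to it. The volume element around $D_W$ is $\pi\sinh^2(2\rho)\,d\rho$ times the area element of $D_W$. On functions of $\rho$ the Laplacian is $\partial_\rho^2+4\coth(2\rho)\partial_\rho$. The smooth eigenfunctions which depend only on $\rho$ are therefore the multiples of
\[
u_\nu(\rho)=\frac{2\sinh\nu\rho}{\nu\sinh2\rho},\qquad u_\nu(0)=1.
\]
For an even function $b\in C_c^\infty(\R)$ we put
\[
\hat b(\nu)=\pi\int_0^\infty b(\rho)u_\nu(\rho)\sinh^2(2\rho)\,d\rho.
\]
Let $\Delta f=(\nu^2-4)f$. Suppose that $f$ is invariant under a discrete group $\Lambda$ which acts freely and cocompactly on $D_W$. The average of $f$ over $\Lambda\back(O(W)\times O(W^\perp))$ is a multiple of $u_\nu$, and so
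\begin{equation}\label{tube}
\int_{\Lambda\back D}f(z)\,b(\rho(z))\,dz=\hat b(\nu)\int_{\Lambda\back D_W}f(z)\,dz.
\end{equation}
The same argument applies with $\Lambda=1$, provided the integral of $f$ over $O(W)\times O(W^\perp)$ converges absolutely and locally uniformly.

\subsection{The functions $\varphi_{a,b}$ and their fundamental property}

Let $\omega$ be the Weil representation of $O(V_0)\times Sp_6(\R)$ on $\calS=\calS(V_0^3)$, and let $K'=U(3)\subset Sp_6(\R)$. For $\varphi\in\calS^K$ we put $\varphi(x,hz_0)=\varphi(h^{-1}x)$. Through the second variable, $\Delta$ acts on $\calS^K$. The Gaussian
\[
\varphi_0(x)=\exp\Bigl(-\pi\sum_{i=1}^3\bigl[(x_i,x_i)+2(x_i,z_0)^2\bigr]\Bigr)
\]
lies in $\calS^K$ and transforms under $K'$ by $\det^2$. We let $P$ be the projection of $\calS^K$ onto this $K'$-type.

Let $T(x)$ be the Gram matrix of $x\in V_0^3$. If $T(x)>0$, then $x^\perp$ defines a $2$-plane $D_x$, and we let $\rho(x,z)$ be the distance from $z$ to $D_x$.

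\begin{definition}
Let $a$ be a smooth function of compact support on the cone of positive definite $3\times3$ matrices, and let $b\in C_c^\infty(\R)$ be even. We set
\[
\varphi_{a,b}(x)=a(T(x))\,b(\rho(x,z_0))
\]
if $T(x)>0$, and $\varphi_{a,b}(x)=0$ otherwise.
\end{definition}

This function is smooth, compactly supported and $K$-invariant. By \eqref{tube}, the theta lift of an eigenfunction formed with $\varphi_{a,b}$ involves only its periods. The next theorem says that these functions nevertheless detect the Gaussian.

\begin{theorem}\label{local}
Let $|\re\nu|<3$, and let $\ell$ be a continuous linear form on $\calS^K$ with $\ell\circ\Delta=(\nu^2-4)\ell$. If $\ell(P\varphi_{a,b})=0$ for all $a$ and $b$, then $\ell(\varphi_0)=0$.
\end{theorem}

\section{Proof of the fundamental property}\label{proof}

\subsection{A holomorphic family of linear forms}

Let $t$ be the distance from $z_0$ and put $\xi=\cosh t$. The spherical function on $D$ is
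\[
p_\nu(t)=\frac{3}{\nu^2(\nu^2-1)}\,\frac{d^2}{d\xi^2}\cosh\nu t.
\]
It is entire in $\nu$ and is $O((1+t)e^{(|\re\nu|-2)t})$. For $\varphi\in\calS^K$ we define
\[
m_\varphi(z)=\int_{V_0^3}\varphi(x,z)\varphi_0(x)\,dx,\qquad
Z_\nu(\varphi)=\int_Dm_\varphi(z)\,p_\nu(z)\,dz.
\]

\begin{lemma}\label{family}
The integral $Z_\nu$ converges for $|\re\nu|<1$, and $Z_\nu(\varphi_0)=c/\cos(\pi\nu/2)$ with $c>0$. The quotient $\lambda_\nu=Z_\nu/Z_\nu(\varphi_0)$ extends to a holomorphic family of continuous linear forms on $\calS^K$ for $|\re\nu|<3$. It satisfies
\begin{equation}\label{relations}
\lambda_\nu(\varphi_0)=1,\qquad\lambda_\nu\circ P=\lambda_\nu,\qquad\lambda_\nu\circ\Delta=(\nu^2-4)\lambda_\nu.
\end{equation}
\end{lemma}

\begin{proof}
The function $m_\varphi$ depends only on $t$. Choose light cone coordinates $x=(u,y,w)\in\R^3\times\R^{12}\times\R^3$, in which $\varphi_0$ is the standard Gaussian and a translation by $t$ acts as $(e^tu,y,e^{-t}w)$. After rescaling $u$ we obtain $m_\varphi(t)=e^{-3t}N_\varphi(e^{-t})$, where
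\[
N_\varphi(\varepsilon)=\int\varphi(u,y,\varepsilon w)\,e^{-\pi(\varepsilon^2|u|^2+|y|^2+|w|^2)}\,du\,dy\,dw.
\]
This is a smooth even function of $\varepsilon$. So $N_\varphi(\varepsilon)=N_\varphi(0)+O(\varepsilon^2)$, with a constant bounded by a Schwartz seminorm of $\varphi$. The radial volume element is proportional to $\sinh^4t\,dt$. Hence $Z_\nu(\varphi)$ converges for $|\re\nu|<1$, and even for $|\re\nu|<3$ if $N_\varphi(0)=0$.

The function $m_{\varphi_0}$ is a positive multiple of $\cosh^{-3}t$. Two integrations by parts give
\[
\int_0^\infty\frac{p_\nu(t)\sinh^4t}{\cosh^3t}\,dt
=\frac{3}{1-\nu^2}\int_0^\infty\frac{\cosh\nu t}{\cosh^3t}\,dt
=\frac{3\pi}{4\cos(\pi\nu/2)}.
\]
With $e(\varphi)=N_\varphi(0)/N_{\varphi_0}(0)$ we therefore have
\[
\lambda_\nu(\varphi)=e(\varphi)+c^{-1}\cos(\pi\nu/2)\,Z_\nu\bigl(\varphi-e(\varphi)\varphi_0\bigr),
\]
and this provides the continuation.

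Since $K'$ acts unitarily and commutes with $O(V_0)$, we have $m_{P\varphi}=m_\varphi$. Also $m_{\Delta\varphi}=\Delta m_\varphi$. With Green's formula this gives \eqref{relations} for $|\re\nu|<1$, and hence on the whole strip.
\end{proof}

\subsection{The value on $\varphi_{a,b}$}

\begin{lemma}\label{value}
For every $\nu$ with $|\re\nu|<3$ there are $a,b$ with $\lambda_\nu(\varphi_{a,b})\ne0$.
\end{lemma}

\begin{proof}
First let $|\re\nu|<1$. The integral of $p_\nu$ over a $2$-plane through $z_0$ converges absolutely and equals
\[
2\pi\int_1^\infty p_\nu\,d\xi=\frac{6\pi}{1-\nu^2}.
\]
As a function of the center $z_0$, the integral of $p_\nu$ over a fixed plane $D_x$ is an eigenfunction which depends only on $\rho(x,z_0)$. It is therefore $6\pi(1-\nu^2)^{-1}u_\nu(\rho(x,z_0))$. We interchange the integrations in $Z_\nu(\varphi_{a,b})$ and apply \eqref{tube} with $\Lambda=1$. This gives
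\begin{equation}\label{formula}
\lambda_\nu(\varphi_{a,b})=\frac{6\pi}{c}\cdot\frac{\cos(\pi\nu/2)}{1-\nu^2}\cdot\hat b(\nu)\,A(\nu),
\end{equation}
where
\[
A(\nu)=\int a(T(x))\,\varphi_0(x)\,u_\nu(\rho(x,z_0))\,dx.
\]
On the support of $a\circ T$ we have $\cosh\rho(x,z_0)\ll1+|x|$, so $A$ is entire. Hence \eqref{formula} holds for $|\re\nu|<3$. The factor $\cos(\pi\nu/2)/(1-\nu^2)$ has no zero in this strip.

Now fix $\nu$. Since $u_\nu(0)=1$, a nonnegative $b$ concentrated near $0$ has $\hat b(\nu)\ne0$. The fibers of $T$ over positive definite matrices are orbits of $O(V_0)$. The integral of $\varphi_0u_\nu$ over such a fiber depends continuously on $T$. For $T=s\cdot1_3$ it is a positive multiple of
\[
\int_0^\infty e^{-2\pi s\sinh^2\rho}\,u_\nu(\rho)\sinh^2(2\rho)\,d\rho,
\]
which is nonzero for large $s$. A nonnegative $a$ concentrated near such a matrix has $A(\nu)\ne0$.
\end{proof}

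\begin{proof}[Proof of Theorem~\ref{local}]
By \eqref{relations}, the forms $\ell$ and $\ell(\varphi_0)\lambda_\nu$ agree on all $\Delta^j\varphi_0$. By Lemma~\ref{fock}(i) they agree on $P\calS^K$. Thus
\[
0=\ell(P\varphi_{a,b})=\ell(\varphi_0)\lambda_\nu(\varphi_{a,b})
\]
for all $a,b$, and Lemma~\ref{value} gives $\ell(\varphi_0)=0$.
\end{proof}

\section{Main result}\label{global}

We keep $\dim V=6$. Then $F\ne\Q$, since $V$ is anisotropic, and every automorphic representation of $G(\A)$ is cuspidal. Let $K_\infty$ be the product of $K$ with the compact groups $G(F_v)$ at the other real places. We call an irreducible automorphic representation $\pi$ \emph{spherical} if $\pi^{K_\infty}\ne0$. The elements of $\pi^{K_\infty}$ are functions $f(z,g)$ on $D\times G(\A_f)$. They have a common eigenvalue $\nu^2-4$, with $\nu\in i\R\cup[0,2]$.

\begin{definition}
A spherical representation $\pi$ is \emph{null} if $f(\cdot,g)$ has period zero on every rational $2$-plane, for all $f\in\pi^{K_\infty}$ and all $g\in G(\A_f)$.
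\end{definition}

We write $\theta_r(\pi)$ for the theta lift to $Sp_{2r}$. It is spanned by the functions
\[
\theta(\varphi,f)(g')=\int_{G(F)\back G(\A)}\sum_{x\in V^r}(\omega(g')\varphi)(h^{-1}x)\,\overline{f(h)}\,dh,
\]
where $\varphi\in\calS(V(\A)^r)$ and $f\in\pi$.

\subsection{The lift of a null representation}

\begin{proposition}\label{vanishing}
If $\pi$ is null, then $\theta_3(\pi)=0$.
\end{proposition}

\begin{proof}
Let $0\ne f\in\pi^{K_\infty}$. For a Schwartz function $\varphi'$ away from $v_0$, put
\[
\ell_{\varphi'}(\varphi)=\theta(\varphi\otimes\varphi',f)(1)\qquad(\varphi\in\calS^K).
\]
These forms are continuous and satisfy $\ell_{\varphi'}\circ\Delta=(\nu^2-4)\ell_{\varphi'}$. Let $\mathcal N\subset\calS^K$ be their common kernel. If $\varphi\in\mathcal N$, then each $\theta(\varphi\otimes\varphi',f)$ vanishes on $Sp_6(F)Sp_6(\A^{v_0})$, which is dense by weak approximation. So $\mathcal N$ is a closed $Sp_6(\R)$-stable subspace.

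For $\varphi=\varphi_{a,b}$, only those $x\in V^3$ with $T(x)>0$ at $v_0$ contribute to the theta series. We decompose the domain of integration into its finitely many components $\G_g\back D$ at a small level, and we unfold. Then $\ell_{\varphi'}(\varphi_{a,b})$ becomes an absolutely convergent linear combination of the integrals
\[
\int_{\G_{g,x}\back D}b(\rho(x,z))\,\overline{f(z,g)}\,dz.
\]
They vanish by \eqref{tube}. So $\mathcal N$ contains $\varphi_{a,b}$, and hence $P\varphi_{a,b}$. Theorem~\ref{local} gives $\varphi_0\in\mathcal N$, and Lemma~\ref{fock}(ii) gives $\mathcal N=\calS^K$. Since $f$ is $K$-invariant and generates $\pi$, the lift is zero.
\end{proof}

\subsection{Criteria for nonvanishing}

Let $r(\pi_v)$ be the least $r$ for which the local lift of $\pi_v$ to $Sp_{2r}$ is nonzero. Let $L^S(s,\pi)$ be the partial standard $L$-function, and let $\chi_V$ be the discriminant character of $V$. We use the following known results.

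\begin{itemize}
\item[(A)] If $\theta_r(\pi)\ne0$, then $\theta_{r+1}(\pi)\ne0$, and the same holds locally. If $\pi_v$ is unramified, then $r(\pi_v)\le3$. See \cite{Rallis}.

\item[(B)] At every place, $r(\pi_v)+r(\pi_v\otimes\det)=6$. See \cite{SZ}.

\item[(C)] Let $v$ be finite with $V_v$ split, and let $\pi_v$ be a subquotient of a principal series. If $r(\pi_v)\le2$, then one of the three inducing characters is unramified. This is a case of Kudla's theorem on cuspidal supports \cite{Kudla}.

\item[(D)] If $L^S(s,\pi)$ has a pole at $s=2$, then there is a finite set $\Sigma$ of places, of even cardinality, with $\theta_1(\pi\otimes\det_\Sigma)\ne0$. Here $\det_\Sigma=\prod_{v\in\Sigma}\det_v$. See \cite{GJS}.

\item[(E)] Suppose that $\theta_r(\pi)=0$ for $r<3$ and that $r(\pi_v)\le3$ for all $v$. Then the complete $L$-function is holomorphic at $s=1$, and $\theta_3(\pi)\ne0$ if $L(1,\pi)\ne0$. See \cite[Theorems~1.2 and 1.3]{GQT}. Local $L$-factors have no zeros, so it suffices that $L^S(1,\pi)\ne0$.

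\item[(F)] The representation $\pi$ has an Arthur parameter $\psi=\boxplus_i\tau_i[d_i]$ of dimension $6$ and determinant $\chi_V$, which gives its Satake parameters at almost all places. Each $\tau_i$ is a self-dual cuspidal representation of a general linear group, orthogonal if $d_i$ is odd and symplectic if $d_i$ is even. For large $R$, the local lift of $\pi_v$ to $Sp_{2R}$ lies in Arthur's local packet for $\chi_V\otimes(\psi\boxplus1[2R-5])$. See \cite[Theorem~2.1 and \S\S4--5]{CZ}, which rests on \cite{Arthur} and \cite{Li}. By \cite{Prz} it follows that $\pi_v$ and $\psi_v$ have the same infinitesimal character at each real place.
\end{itemize}

For spherical $\pi$ the infinitesimal character at $v_0$ is $\{\pm\nu,\pm1,0,0\}$. At the other real places it is $\{\pm2,\pm1,0,0\}$.

\begin{lemma}\label{shapes}
Let $\pi$ be spherical with $\nu\ne2$. Then one of the following holds.
\begin{itemize}
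\item[(a)] All $d_i$ equal $1$.
\item[(b)] There is one summand $\tau[2]$, and all other $d_i$ equal $1$. Here $\tau$ is cuspidal on $PGL_2$ and is a discrete series at each real place $v\ne v_0$.
\item[(c)] There is one summand $\chi_0[3]$, with $\chi_0$ a character of order at most $2$, and all other $d_i$ equal $1$.
\end{itemize}
\end{lemma}

\begin{proof}
Symplectic representations have even dimension. So an even $d_i$ can occur only in a single summand $\tau[2]$ with $\tau$ on $PGL_2$, and then all other $d_i$ equal $1$. At a definite place the exponents of $\tau$ lie in $\frac12+\mathbb Z$. A generic unitary representation of $GL_2(\R)$ with such exponents is a discrete series.

A summand with $d_i=5$ would force $\nu=2$. It remains to exclude $\psi=\sigma[3]$ with $\sigma$ isobaric of dimension two. Let $\pm\kappa$ be the exponents of $\sigma_{v_0}$. Since $0$ occurs in the infinitesimal character, $\kappa\in\{0,\pm1\}$, and $\kappa=\pm1$ would again force $\nu=2$. So $\sigma_{v_0}$ is a sum of two characters of order at most two. Their product is $\chi_{V,v_0}=1$, so both equal some $\eta$.

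The parameter $\eta[3]\oplus\eta[3]\oplus1[2R-5]$ comes from the Levi subgroup $GL_3\times Sp_{2R-6}$. Its packet consists of the constituents of the representation induced from $(\eta\circ\det)\otimes1$; see \cite[\S2.4]{Arthur} and \cite{MR}. By Frobenius reciprocity, every $U(R)$-type in this packet has a $U(R-3)$-fixed vector. But by Lemma~\ref{fock}(ii), the lift of $\pi_{v_0}$ contains the $U(R)$-type $\det^2$ of the Gaussian. This contradicts (F).
\end{proof}

\subsection{A twist with nonzero lift}

\begin{proposition}\label{nonvanishing}
Let $\pi$ be spherical with $\nu\ne2$. There is a character $\eta$ of $G(F)\back G(\A)$, trivial on $G(F_\infty)$, such that $\theta_3(\pi\otimes\eta)\ne0$.
\end{proposition}

\begin{proof}
The Mellin transform along the null cone gives a nonzero map from $\calS(V_0)$ to the spherical principal series with parameter $\nu$. This principal series is irreducible, since $\nu\in i\R\cup[0,2)$. At the other real places $\pi_v$ is trivial. Hence, by (B),
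\begin{equation}\label{arch}
r(\pi_v)\le1,\qquad r(\pi_v\otimes\det)\ge5\qquad(v\text{ real}).
\end{equation}
For a Hecke character $\chi$ with $\chi^2=1$ and $\chi_{v_0}=1$, the character $\chi\circ\sn$ is trivial on $G(F_\infty)$. We put $\pi_\chi=\pi\otimes(\chi\circ\sn)$.

Let $S_0$ be a finite set which contains the real and dyadic places. We choose it so large that outside $S_0$ all data are unramified and the Satake parameters of $\pi$ are given by $\psi$. Let $S$ consist of $S_0$ and the places where $\chi$ ramifies. Then
\begin{equation}\label{factor}
L^S(s,\pi_\chi)=\prod_i\prod_{j=1}^{d_i}L^S\bigl(s+\tfrac{d_i+1}2-j,\ \tau_i\otimes\chi\bigr).
\end{equation}

Suppose first that we are in case (c) of Lemma~\ref{shapes} and that $\chi_{0,v_0}=1$. For $\chi=\chi_0$, the product \eqref{factor} has a pole at $s=2$. By (D), $\theta_1(\pi_\chi\otimes\det_\Sigma)\ne0$ for some $\Sigma$. By \eqref{arch}, $\Sigma$ contains no real place. Now (A) proves the proposition in this case.

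In the remaining cases we fix a place $w\notin S_0$ at which $V$ splits. We claim that there is a quadratic character $\chi$ with
\begin{equation}\label{choice}
\chi_{v_0}=1,\qquad\chi_w\text{ ramified},\qquad L^S(1,\pi_\chi)\ne0.
\end{equation}
Recall that a quadratic character can be prescribed at finitely many places. Since $\chi_w$ is ramified, no $\tau_i\otimes\chi$ is trivial. So at $s=1$ the factors in \eqref{factor} whose argument is at least $1$ are finite and nonzero, by \cite{JS}. This proves the claim in case (a).

In case (b) the remaining factor is $L^S(\frac12,\tau\otimes\chi)$. The omitted local factors have no pole at $\frac12$, so it suffices to make the complete value nonzero. The root number is
\[
\epsilon(\tfrac12,\tau\otimes\chi)=\prod_{v\in S_0}\chi_v(-1)\,\epsilon(\tfrac12,\tau_v\otimes\chi_v).
\]
There is a real place $v_1\ne v_0$, and the discrete series $\tau_{v_1}$ is invariant under the sign twist. So changing $\chi_{v_1}$ changes the root number, and we may arrange that it equals $1$. By \cite[Theorem~B]{FH}, there is then a quadratic character with the same components at $S_0\cup\{w\}$ and with nonzero central value.

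In case (c), where now $\chi_{0,v_0}\ne1$, the remaining factor is $L^S(0,\chi_0\chi)$. We choose $\chi$ so that $\chi_0\chi$ is nontrivial at every place of $S_0$. This is compatible with $\chi_{v_0}=1$. Then $\chi_0\chi$ is totally odd, so its finite $L$-function is nonzero at $0$. Removing the Euler factors at $S$ multiplies this value by a power of $2$. This proves the claim.

Take $\chi$ as in \eqref{choice}. At $w$ all three inducing characters of $\pi_\chi$ are ramified, and the same is true after twisting by $\det$. By (B) and (C),
\[
r(\pi_{\chi,w})=r(\pi_{\chi,w}\otimes\det)=3.
\]
Let $\Sigma$ be the set of places with $r(\pi_{\chi,v})>3$. By (A) and \eqref{arch} it consists of finite places in $S$. If its cardinality is odd, we add $w$ to it. Then $\pi'=\pi_\chi\otimes\det_\Sigma$ is automorphic, and $L^S(1,\pi')\ne0$. By (B), $r(\pi'_v)\le3$ for all $v$. If $\theta_r(\pi')\ne0$ for some $r<3$, then $\theta_3(\pi')\ne0$ by (A). Otherwise $\theta_3(\pi')\ne0$ by (E).
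\end{proof}

\subsection{Injectivity}

\begin{proof}[Proof of Theorem~\ref{inj}]
The rational $5$-planes have dense union in $D$. The restriction of our function to each of them descends to a congruence $5$-manifold and satisfies the same hypothesis. So we may assume $n=5$.

Suppose that the function is nonzero. We take $K_f$ to be a small product of local subgroups, and we extend the function by zero to
\[
G(F)\back\bigl(D\times G(\A_f)\bigr)/K_f.
\]
Consider the Sobolev space on this compact manifold with norm $\|(1-\Delta)^2f\|_{L^2}$. It embeds in the continuous functions. So the functions $f$ for which every $f(\cdot,g)$ has period zero on every rational $2$-plane form a nonzero closed subspace $\mathcal K$.

The unramified Hecke algebra preserves $\mathcal K$, commutes with $\Delta$, and is closed under adjoints. It therefore commutes with the orthogonal projection onto $\mathcal K$. Hence $\mathcal K$ contains a nonzero joint Hecke eigenfunction $f$. By strong multiplicity one \cite{JS}, the Hecke eigenvalues determine the parameter $\psi$. By (F) they then determine $\nu^2$, so $f$ is also an eigenfunction of $\Delta$.

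The $G(\A_f)$-translates of $f$ span an admissible unitary representation, all of whose elements have vanishing periods. An irreducible summand of it is $\pi^{K_\infty}$ for a null representation $\pi$. We have $\nu\ne2$, because a nonzero constant has nonzero periods.

Let $\eta$ be as in Proposition~\ref{nonvanishing}. Twisting by $\eta$ multiplies each $f(\cdot,g)$ by the constant $\eta(g)$, so $\pi\otimes\eta$ is also null. Proposition~\ref{vanishing} gives $\theta_3(\pi\otimes\eta)=0$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\appendix

\section{The Fock model}

We use the Fock model for $O(5,1)\times Sp_{2r}(\R)$, with the formulas of \cite[Appendix]{FM}. The Hermite functions are dense in $\calS(V_0^r)$. They are identified with the polynomials in variables $z_{\alpha j}$ and $w_j$, where $1\le\alpha\le5$ and $1\le j\le r$. The Gaussian $\varphi_0$ corresponds to $1$. The group $O(5)$ acts on the index $\alpha$, and $O(1)$ acts on the $w_j$ by a sign. Up to the twist by $\det^2$, the group $U(r)$ acts on the $z$'s and on the $w$'s by mutually dual standard representations. As before, $P$ denotes the projection onto the $U(r)$-type of $\varphi_0$.

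\begin{lemma}\label{fock}
\begin{itemize}
\item[(i)] The functions $\Delta^j\varphi_0$, $j\ge0$, span a dense subspace of $P\calS(V_0^r)^K$.
\item[(ii)] The Gaussian generates the $K$-invariant Hermite functions as a module over $\mathfrak{sp}_{2r}(\C)$.
\end{itemize}
\end{lemma}

\begin{proof}
By classical invariant theory, the polynomials of the same $U(r)$-type as $1$ are the polynomials in $u_\alpha=\sum_jz_{\alpha j}w_j$. The $K$-invariant ones among them are the polynomials in $q=\sum_\alpha u_\alpha^2$. On $K$-invariants we have $\Delta=\sum_\alpha\omega(X_\alpha)^2$, where the $X_\alpha$ are the standard infinitesimal translations at $z_0$. Each $\omega(X_\alpha)$ is a fixed nonzero multiple of $u_\alpha$ plus an operator which lowers the degree. So $\Delta^j\varphi_0$ has as its leading term a nonzero multiple of $q^j$. This proves (i).

The algebra of $K$-invariant polynomials is generated by the elements $\sum_\alpha z_{\alpha i}z_{\alpha j}$ and $w_iw_j$. For each of them, some element of $\mathfrak{sp}_{2r}(\C)$ acts as multiplication by it plus an operator which lowers the degree. Now (ii) follows by induction on the degree.
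\end{proof}

\end{document}
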